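\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pl}{\mathbf{P}}
\newcommand{\El}{\mathbf{E}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hk}{\mathsf{h}}
\newcommand{\Ih}{I_{\mathrm{hook}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\arccosh}{arccosh}

\title[A short proof of large deviations for $q$-PNG]{A short proof of the large deviation principles for the $q$-deformed polynuclear growth}
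\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das, Liao and Mucciconi proved upper- and lower-tail Large Deviation Principles for the height function $\h$ of the $q$-deformed polynuclear growth. We give a short proof of both, with their formulas for the rate functions. The only input from integrable probability is the identity of Aggarwal, Borodin and Wheeler relating $\h$ to the Poissonized Plancherel measure.

We show that $\Pr(\h\le n)$ equals, up to a factor bounded in terms of $q$, the Plancherel average of $q^{R_n}$, where $R_n$ counts the cells beyond the $n$-th column. This yields the lower-tail rate function directly, as the value of a convex variational problem. For the upper tail, we show that each exponential moment of $\h$ is a modified Bessel function up to bounded factors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

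\section{Introduction}

\subsection{The Model and Main Results}

The $q$-deformed polynuclear growth ($q$-PNG) was introduced by Aggarwal, Borodin and Wheeler \cite{ABW}. At $q=0$ it is the usual PNG, whose height is the length of the longest increasing chain in a planar Poisson process. Das, Liao and Mucciconi \cite{DLM} determined its large deviations in both tails. This paper reproves their theorems by an elementary argument.

\subsubsection{The model}

\begin{definition}\label{def:model}
Fix $q\in(0,1)$ and $\Lambda>0$. \emph{Nucleations} form a Poisson process of intensity $\Lambda$ in the cone $\{(x,t):|x|\le t\}$. Each nucleation emits two rays, which travel forward in time with velocities $+1$ and $-1$. At each collision, independently, the two rays annihilate with probability $1-q$ and cross with probability $q$. The height $\h(x,t)$ of the $q$-PNG with droplet initial condition is the number of rays met by the segment from $(0,0)$ to $(x,t)$.
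\end{definition}

\subsubsection{Main results}

As in \cite{DLM}, we take $\Lambda=2(1-q)$ throughout and put $\eta_q:=\log q^{-1}$. Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:F} below are the main results of that paper.

\begin{theorem}[Upper-tail Large Deviation Principle]\label{thm:upper}
For every $\mu\ge2$,
\[
-\lim_{t\to\infty}\frac1t\log\Pr(\h(0,t)\ge\mu t)=\Phi_+(\mu):=2\mu\arccosh(\mu/2)-2\sqrt{\mu^2-4}.
\]
\end{theorem}

\begin{theorem}[Lower-tail Large Deviation Principle]\label{thm:lower}
For every $\mu\in\R$ the limit
\begin{equation}\label{eq:lower}
-\lim_{t\to\infty}\frac1{t^2}\log\Pr(\h(0,t)\le\mu t)=\Phi_-(\mu)
\end{equation}
exists in $[0,+\infty]$. The function $\Phi_-$ is non-increasing and convex, and it is continuous on $[0,\infty)$. It equals $+\infty$ on $(-\infty,0)$, equals $1-q$ at $0$, and vanishes on $[2,\infty)$. With $\F$ as in Section \ref{sec:F},
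\begin{equation}\label{eq:deconv}
\Phi_-(\mu)=\sup_{y\in\R}\Big\{\F(y)-\frac{\eta_q}{2}(\mu-y)^2\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
The proof also gives a direct formula for the rate function. In the notation of Section \ref{sec:F},
\begin{equation}\label{eq:direct}
\Phi_-(\mu)=\inf_{\varphi\in\Y}\cS(\varphi,\mu),\qquad
\cS(\varphi,\mu):=1+2\Ih(\varphi)+\eta_q\int_0^\infty[\varphi(a)-\mu]_+\dd a .
\end{equation}
\end{remark}

\subsubsection{Description of $\F$}\label{sec:F}

A \emph{shape} is a non-increasing integrable function $\varphi:(0,\infty)\to[0,\infty)$. Let $\Y$ be the set of shapes and $\Y_1$ the set of those with integral $1$. For $\varphi\in\Y$ put
\[
D_\varphi:=\{(a,b):a>0,\ 0<b<\varphi(a)\},\qquad \varphi^{-1}(b):=\inf\{a>0:\varphi(a)\le b\},
\]
and define the hook integral
\[
\Ih(\varphi):=\iint_{D_\varphi}\log\hk_\varphi(a,b)\dd a\dd b,\qquad
\hk_\varphi(a,b):=(\varphi(a)-b)+(\varphi^{-1}(b)-a).
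\]
It takes values in $(-\infty,+\infty]$ by Lemma \ref{lem:hook}. Following \cite[Section 4.1]{DLM}, set\footnote{This is the definition used in the proofs of \cite{DLM}. The introduction of \cite{DLM} rewrites $\Ih$ with a Sobolev norm, and that display omits the factor $2$ in front of $\Ih$. The factor is needed for $\F$ to vanish on $[2,\infty)$.}
\begin{equation}\label{eq:Fdef}
\F(x):=\inf_{\kappa>0}\ \inf_{\phi\in\Y_1}\Big\{1+\kappa\log\kappa+2\kappa\Ih(\phi)+\kappa\eta_q\int_0^\infty\big[\phi(a)-a-x/\sqrt\kappa\,\big]_+\dd a\Big\}.
\end{equation}

\begin{theorem}\label{thm:F}
For all $x\in\R$,
\begin{equation}\label{eq:conv}
\F(x)=\inf_{\mu\in\R}\Big\{\Phi_-(\mu)+\frac{\eta_q}{2}(\mu-x)^2\Big\}.
\end{equation}
The function $\F$ is non-negative, non-increasing, convex and differentiable, and $\F'$ is $\eta_q$-Lipschitz. For $x\le-2/\eta_q$ it equals $1-q+\eta_qx^2/2$.
\end{theorem}

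\subsection{Proof Ideas}

\subsubsection{Connection with the Plancherel measure}

We start from the identity of \cite{ABW} that expresses the $q$-Laplace transform of $\h(0,t)$ as a Plancherel average (Theorem \ref{thm:ABW}). The same identity underlies \cite{DLM}. Instead of studying its asymptotics, we turn it into two-sided inequalities that hold at every finite $t$. No result of \cite{DLM} is used.

\subsubsection{Upper-Tail}

Each side of the identity is the ordinary Laplace transform of a weighted sum of independent exponential variables. The two sums therefore have the same law. Taking moments shows that $\Ex e^{p\h(0,t)}$ is comparable to the corresponding moment of the first row of a Plancherel partition, for every real $p>0$. That moment is in turn comparable to an explicit linear statistic.

\subsubsection{Lower-Tail}

In \cite{DLM} the identity is read as the distribution function of the height plus an independent shift. The shift has Gaussian tails and changes the rate function, and removing it is the main difficulty there. We multiply the identity by a theta function and extract one coefficient. The result is a sum of positive terms that is comparable to its first term, and we obtain
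\[
\Pr(\h(0,t)\le n)\asymp \El_t\, q^{\sum_i[\lambda_i-n]_+},
\]
with constants depending only on $q$. Here $\El_t$ is the Poissonized Plancherel expectation. No shift appears, and Laplace's method gives \eqref{eq:direct}. The functional $\cS$ is jointly convex, so $\Phi_-$ is convex. A comparison of areas then gives \eqref{eq:conv}, and \eqref{eq:deconv} follows by convex duality.

\subsection{Comparison with earlier work}

\subsubsection{Upper-Tail LDP literature}

The case $q=0$ is due to Sepp\"al\"ainen \cite{Sep}; see also Deuschel and Zeitouni \cite{DZ}. For $q>0$, the proof in \cite{DLM} follows the scheme of Das and Tsai \cite{DT} and Das and Zhu \cite{DZhu}. It recovers exponential moments from derivatives of a Fredholm determinant, which requires Bessel asymptotics and estimates on every term of the Fredholm series. We also pass through exponential moments, but need no determinant. Our use of exponential variables is borrowed from Gorin and Sodin \cite[Theorem 1.3]{GS}, who rewrote the KPZ--Airy identity in this way.

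\subsubsection{Lower-Tail LDP literature}

The hook integral and its use in Laplace's method go back to Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK}. The lower tail at $q=0$ is treated in \cite{Sep,DZ}. In \cite{DLM} Laplace's method is applied to the shifted height. The shift is then removed using a matching with the cylindric Plancherel measure, the Sagan--Stanley correspondence, the Schur positivity theorem of \cite{LPP}, the Tracy--Widom limit, and a compactness argument. None of these is needed here. The insight that convexity leads to \eqref{eq:deconv} is from \cite{DLM}. The same deconvolution scheme was applied to the stochastic six-vertex model in \cite{DLM2}. Cafasso, Mucciconi and Ruzza \cite{CMR} have since evaluated $\F$ in terms of elliptic functions, and found that the parabolic regime ends exactly at $-2(1-q)/\eta_q$. We do not recover their formulas.

Our coefficient identity, Proposition \ref{prop:coeff}, is a Plancherel counterpart of Borodin's moment matching \cite[Theorem 4.2]{Bor}. What appears to be new is its use as a two-sided tail bound. Our convexity proof is a continuous form of the classical passage between the hook formula and the Frobenius formula \cite{FRT}. For log-concavity of Plancherel-type weights in the row lengths, see \cite{Ok,BKM}.

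\subsection*{Organization}
Section \ref{sec:exact} derives the comparison with the Plancherel measure. Section \ref{sec:upper} treats the upper tail and Section \ref{sec:lower} the lower tail.

\subsection*{Notation and Conventions}
We abbreviate $\h:=\h(0,t)$ and write $[u]_+:=\max\{u,0\}$ and $(q;q)_n:=\prod_{k=1}^n(1-q^k)$. For a partition $\lambda$, we denote its size by $|\lambda|$ and its transpose by $\lambda'$. The hook length of the cell $c=(i,j)$ is $\hk_\lambda(c):=\lambda_i-j+\lambda'_j-i+1$, and $H_\lambda:=\prod_{c\in\lambda}\hk_\lambda(c)$.

\section{$q$-Deformed Polynuclear Growth and the Plancherel measure}\label{sec:exact}

Section \ref{sec:ABW} states the identity of \cite{ABW}. Section \ref{sec:coeff} extracts its coefficients and deduces the two-sided bound on the distribution function of $\h$.

\subsection{The matching identity}\label{sec:ABW}

The Poissonized Plancherel measure is
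\[
\Pl_t(\lambda):=e^{-t^2}\,\frac{t^{2|\lambda|}}{H_\lambda^2},
\]
and $\El_t$ denotes its expectation. It is invariant under transposition. We use two textbook facts about partitions; see \cite[Chapter 1]{Rom}. First, $\sum_\lambda u^{|\lambda|}/H_\lambda^2=e^u$, so that $|\lambda|$ is Poisson with mean $t^2$ under $\Pl_t$. Second, the number of partitions of size at most $N$ is $e^{O(\sqrt N)}$.

\begin{theorem}[Aggarwal--Borodin--Wheeler {\cite[Section 5]{ABW}}]\label{thm:ABW}
Let $q\in(0,1)$ and $\Lambda=2(1-q)$. For all $t,\zeta>0$,
\begin{equation}\label{eq:ABW}
\Ex\prod_{i\ge1}\frac{1}{1+\zeta q^{\,i-1-\h}}=\El_t\prod_{i\ge1}\frac{1}{1+\zeta q^{\,i-1-\lambda_i}}.
\end{equation}
\end{theorem}

We have stated the result in our notation; the deformation parameter is called $t$ in \cite{ABW}. The Plancherel parameter $t^2$ is the mean number of nucleations in the backward light cone of $(0,t)$, divided by $1-q$.

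\subsection{Exact formulas for the height function}\label{sec:coeff}

Put $\Theta(\zeta):=\prod_{i\ge1}(1+\zeta q^{i-1})(1+\zeta^{-1}q^i)$. The next lemma is a form of the usual particle--hole duality.

\begin{lemma}\label{lem:dual}
For every partition $\lambda$ and every $\zeta>0$,
\[
\Theta(\zeta)=q^{|\lambda|}\prod_{i\ge1}\big(1+\zeta q^{\,i-1-\lambda_i}\big)\prod_{j\ge1}\big(1+\zeta^{-1}q^{\,j-\lambda'_j}\big).
\]
\end{lemma}

\begin{proof}
This holds for the empty partition. Adding a cell $(i,j)$ changes $\lambda_i$ from $j-1$ to $j$ and $\lambda'_j$ from $i-1$ to $i$. With $w=\zeta q^{i-j}$, it multiplies the right-hand side by
\[
q\cdot\frac{1+w/q}{1+w}\cdot\frac{1+1/w}{1+q/w}=1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:coeff}
For every integer $n\ge0$,
\begin{equation}\label{eq:coeff}
\Ex\bigg[\frac{\ind_{\h\le n}}{(q;q)_{n-\h}}\bigg]
=q^{-\binom{n+1}{2}}\,\El_t\bigg[q^{|\lambda|}\sum_{1\le j_1<\dots<j_n}\ \prod_{k=1}^nq^{\,j_k-\lambda'_{j_k}}\bigg].
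\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{eq:ABW} by $\Theta(\zeta)$ and put $z=1/\zeta$. By Lemma \ref{lem:dual}, the integrand on the right becomes $q^{|\lambda|}\prod_{j\ge1}(1+zq^{j-\lambda'_j})$. By Euler's identity
\begin{equation}\label{eq:Euler}
\prod_{k\ge1}(1+uq^k)=\sum_{m\ge0}\frac{u^mq^{\binom{m+1}2}}{(q;q)_m},
\end{equation}
applied with $u=zq^{\h}$, the integrand on the left becomes
\[
\frac{\prod_{k\ge1}(1+zq^k)}{\prod_{k=1}^{\h}(1+z^{-1}q^{-k})}
=z^{\h}q^{\binom{\h+1}{2}}\prod_{k>\h}(1+zq^k)
=\sum_{n\ge\h}\frac{z^nq^{\binom{n+1}2}}{(q;q)_{n-\h}}.
\]
Both integrands are power series in $z$ with non-negative coefficients, so we may take expectations term by term. The two resulting series are finite and equal for all $z>0$. Comparing coefficients of $z^n$ gives \eqref{eq:coeff}.
\end{proof}

Let
\[
R_n(\lambda):=\sum_{i\ge1}[\lambda_i-n]_+=|\lambda|-\lambda'_1-\dots-\lambda'_n
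\]
be the number of cells of $\lambda$ outside its first $n$ columns.

\begin{theorem}\label{thm:compare}
For all $t>0$ and all integers $n\ge0$,
\[
(q;q)_n\,\El_t\,q^{R_n(\lambda)}\ \le\ \Pr(\h\le n)\ \le\ \frac{1}{(q;q)_n}\,\El_t\,q^{R_n(\lambda)}.
\]
\end{theorem}

\begin{proof}
The left-hand side of \eqref{eq:coeff} lies between $\Pr(\h\le n)$ and $\Pr(\h\le n)/(q;q)_n$. On the right-hand side, the term $(j_1,\dots,j_n)=(1,\dots,n)$ contributes exactly $\El_tq^{R_n}$. In every term we have $\lambda'_{j_k}\le\lambda'_k$, and \eqref{eq:Euler} gives $\sum_{j_1<\dots<j_n}q^{j_1+\dots+j_n}=q^{\binom{n+1}2}/(q;q)_n$. Hence the right-hand side lies between $\El_tq^{R_n}$ and $\El_tq^{R_n}/(q;q)_n$.
\end{proof}

\section{Upper-Tail LDP for $q$-PNG}\label{sec:upper}

We estimate the exponential moments of $\h$ in Section \ref{sec:moments} and deduce Theorem \ref{thm:upper} in Section \ref{sec:pfupper}. Write
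\[
\Upsilon(p):=4\sinh(p/2),\qquad I_0(z):=\sum_{N\ge0}\frac{(z/2)^{2N}}{N!^2}=\frac1\pi\int_0^\pi e^{z\cos\theta}\dd\theta .
\]

\subsection{Exponential moments}\label{sec:moments}

The following formula is well known and can be read off from the discrete Bessel kernel \cite{BOO}. It is also the case $n=1$ of Proposition \ref{prop:coeff}, which is how we prove it.

\begin{lemma}\label{lem:linear}
For all $p,t>0$,
\[
\El_t\sum_{i\ge1}e^{p(\lambda_i-i+1)}=\frac{I_0(t\Upsilon(p))}{1-e^{-p}}.
\]
\end{lemma}

\begin{proof}
The statement does not involve $q$, so we may work with the $q$-PNG for $q=e^{-p}$. The height $\h$ depends only on the square $\{(x,s):|x|\le\min(s,t-s)\}$, which contains a Poisson number $N$ of nucleations, with mean $(1-q)t^2$. Rotate the square so that rays move up or to the right. Then $\h$ counts the rays meeting the diagonal from the lower left to the upper right corner. In the triangle above this diagonal, vertical and horizontal rays are created and destroyed in pairs. Therefore $\h$ is also the number of vertical rays that reach the top side.

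Sweep the square from bottom to top. Each nucleation adds one vertical ray, and its horizontal ray removes at most one, so the number of vertical rays never decreases. Thus $\h=0$ exactly when $N=0$. Given $N\ge1$, we have $\h=1$ exactly when each nucleation after the first lies to the left of the previous one and the resulting collision is an annihilation. This has probability $(1-q)^{N-1}/N!$. So the left-hand side of \eqref{eq:coeff} for $n=1$ is
\[
\frac{\Pr(\h=0)}{1-q}+\Pr(\h=1)=\frac{e^{-(1-q)t^2}}{1-q}\,I_0\big(2(1-q)t\big).
\]
Since $q^{|\lambda|}\Pl_t(\lambda)=e^{-(1-q)t^2}\Pl_{t\sqrt q}(\lambda')$, the right-hand side is $e^{-(1-q)t^2}\El_{t\sqrt q}\sum_iq^{\,i-1-\lambda_i}$. Replace $t$ by $t/\sqrt q$ and note that $2(1-q)/\sqrt q=\Upsilon(p)$.
\end{proof}

\begin{proposition}\label{prop:moments}
For each $p>0$ there is $c=c(p,q)>0$ such that, for all $t>0$,
\[
c\,I_0(t\Upsilon(p))\le\Ex e^{p\h}\le\frac{I_0(t\Upsilon(p))}{1-e^{-p}}.
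\]
In particular, $t^{-1}\log\Ex e^{p\h}\to\Upsilon(p)$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $\xi_1,\xi_2,\dots$ be independent exponential variables of mean one, independent of $\h$ and of $\lambda\sim\Pl_t$. Put
\[
Z:=\sum_{i\ge1}q^{i-1}\xi_i,\qquad Y:=\sum_{i\ge1}q^{\,i-1-\lambda_i}\xi_i .
\]
The two sides of \eqref{eq:ABW} are $\Ex e^{-\zeta q^{-\h}Z}$ and $\Ex e^{-\zeta Y}$. Hence $q^{-\h}Z$ and $Y$ have the same law. Moreover $q^{-\lambda_1}\xi_1\le Y\le q^{-\lambda_1}Z$, and all positive moments of $Z$ are finite by Minkowski's inequality. Taking moments of order $s=p/\eta_q$ gives
\[
\frac{\Ex\xi_1^s}{\Ex Z^s}\,\El_te^{p\lambda_1}\le\Ex e^{p\h}\le\El_te^{p\lambda_1}.
\]
Finally,
\[
e^{p\lambda_1}\le\sum_{i\ge1}e^{p(\lambda_i-i+1)}\le\frac{e^{p\lambda_1}}{1-e^{-p}},
\]
so Lemma \ref{lem:linear} gives the two bounds. The limit follows because $\log I_0(z)\sim z$ as $z\to\infty$.
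\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:pfupper}

This is the standard tilting argument. For $\nu>2$, the number $p_\nu:=2\arccosh(\nu/2)$ satisfies $\Upsilon'(p_\nu)=\nu$ and $p_\nu\nu-\Upsilon(p_\nu)=\Phi_+(\nu)>0$. For $\mu>2$, Markov's inequality for $e^{p_\mu\h}$ gives
\[
\limsup_{t\to\infty}\frac1t\log\Pr(\h\ge\mu t)\le-\Phi_+(\mu).
\]
This bound is trivial for $\mu=2$.

For the reverse bound, fix $\nu>\mu\ge2$ and put $p=p_\nu$. Let $\widetilde\Pr$ have density $e^{p\h}/\Ex e^{p\h}$ with respect to $\Pr$. By Proposition \ref{prop:moments}, $t^{-1}\log\widetilde\Ex e^{u\h}\to\Upsilon(p+u)-\Upsilon(p)$ for $|u|<p$. The limit has derivative $\nu$ at $u=0$, so Chernoff's bound shows that $\h/t\to\nu$ in $\widetilde\Pr$-probability. For $0<\delta<\nu-\mu$,
\[
\Pr(\h\ge\mu t)\ge e^{-p(\nu+\delta)t}\,\Ex e^{p\h}\cdot\widetilde\Pr\big(|\h/t-\nu|<\delta\big)=e^{-t(\Phi_+(\nu)+p\delta)+o(t)}.
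\]
Let $\delta\downarrow0$ and then $\nu\downarrow\mu$. \qed

\section{Lower-Tail LDP for $q$-PNG}\label{sec:lower}

In this section $\Phi_-$ is \emph{defined} by \eqref{eq:direct}; note that it equals $+\infty$ for $\mu<0$. Section \ref{sec:prelim} recalls how the hook integral approximates $\Pl_t$. Section \ref{sec:exist} identifies $\Phi_-$ as the rate function, and Section \ref{sec:convex} proves its convexity and controls it near $0$. Section \ref{sec:pflower} relates it to $\F$ and completes the proofs.

\subsection{Preliminaries}\label{sec:prelim}

Call a shape a \emph{step shape} if it takes finitely many values. For a partition $\lambda$ and a given $t>0$, define the step shape $\varphi_\lambda(a):=\lambda_{\lceil at\rceil}/t$. The following estimates are classical \cite{LS,VK}, and we include the proof.

\begin{lemma}\label{lem:hook}
\textup{(a)} For $\varphi\in\Y$, the negative part of $\log\hk_\varphi$ is integrable on $D_\varphi$.

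\textup{(b)} There is an absolute constant $C$ such that, for all $\lambda$ and all $t>0$,
\[
0\le-\log\Pl_t(\lambda)-t^2\big(1+2\Ih(\varphi_\lambda)\big)\le C\sqrt{|\lambda|}.
\]
\end{lemma}

\begin{proof}
(a) On $D_\varphi$ we have $ab\le\|\varphi\|_{L^1}=:d^2$, so $a\le d$ or $b\le d$. Since $\hk_\varphi\ge\varphi(a)-b$ and $\hk_\varphi\ge\varphi^{-1}(b)-a$, the integral of $[-\log\hk_\varphi]_+$ over any vertical or horizontal section of $D_\varphi$ is at most $\int_0^1|\log u|\dd u=1$. The total is at most $2d$.

(b) A cell $c$ of $\lambda$ corresponds to a square of side $1/t$ in $D_{\varphi_\lambda}$. At a uniform point of this square, $t\,\hk_{\varphi_\lambda}=\hk_\lambda(c)+w$, where $w$ is the sum of two independent uniform variables on $[-\frac12,\frac12]$. Hence the middle expression in (b) equals $2\sum_{c\in\lambda}\epsilon(\hk_\lambda(c))$, where
\[
\epsilon(k):=-\Ex\log(1+w/k)=\sum_{m\ge1}\frac{\Ex w^{2m}}{2m\,k^{2m}}\in\Big[0,\frac{\epsilon(1)}{k^2}\Big],\qquad\epsilon(1)<\infty .
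\]
Every cell lies in one of the first $\lfloor\sqrt{|\lambda|}\rfloor$ rows or columns, and the hook lengths within a row or a column are distinct. So $\sum_c\hk_\lambda(c)^{-2}\le2\sqrt{|\lambda|}\sum_{k\ge1}k^{-2}$.
\end{proof}

\subsection{Existence of the lower-tail rate function}\label{sec:exist}

\begin{proposition}\label{prop:laplace}
For every $\mu\ge0$,
\[
-\lim_{t\to\infty}\frac1{t^2}\log\El_t\,q^{R_{\lfloor\mu t\rfloor}(\lambda)}=\Phi_-(\mu)\in[0,1].
\]
The infimum in \eqref{eq:direct} is unchanged if it is restricted to step shapes.
\end{proposition}

\begin{proof}
Put $n=\lfloor\mu t\rfloor$. Since $R_n(\lambda)=t^2\int_0^\infty[\varphi_\lambda(a)-n/t]_+\dd a$, Lemma \ref{lem:hook}(b) gives
\begin{equation}\label{eq:weight}
e^{-t^2\cS(\varphi_\lambda,n/t)-C\sqrt{|\lambda|}}\le\Pl_t(\lambda)\,q^{R_n(\lambda)}\le e^{-t^2\cS(\varphi_\lambda,n/t)}.
\end{equation}
Also $\cS(\varphi_\lambda,n/t)\ge\cS(\varphi_\lambda,\mu)\ge\Phi_-(\mu)$, and the zero shape shows that $\Phi_-(\mu)\le1$.

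\smallskip\noindent\textbf{Lower Bound.}
Fix $\varphi\in\Y$ with $\cS(\varphi,\mu)<\infty$. By Lemma \ref{lem:hook}(a), $\log\hk_\varphi$ is integrable on $D_\varphi$. Approximate $\varphi$ from inside by the partition with rows $\lambda_i=\lfloor t\varphi(i/t)\rfloor$. Then $\varphi_\lambda\le\varphi$, so $|\lambda|\le t^2\|\varphi\|_{L^1}$ and $\hk_{\varphi_\lambda}\le\hk_\varphi$ on $D_{\varphi_\lambda}$. Therefore
\[
\cS(\varphi_\lambda,n/t)\le1+2\iint_{D_{\varphi_\lambda}}\log\hk_\varphi\dd a\dd b+\eta_q\int_0^\infty[\varphi(a)-n/t]_+\dd a .
\]
As $t\to\infty$, we have $\varphi_\lambda\to\varphi$ at every continuity point of $\varphi$. By dominated convergence the right-hand side tends to $\cS(\varphi,\mu)$. This proves the claim about step shapes. Keeping only this $\lambda$ in the expectation, using \eqref{eq:weight}, and optimizing over $\varphi$, we get
\[
\limsup_{t\to\infty}\Big(-\frac1{t^2}\log\El_tq^{R_n}\Big)\le\Phi_-(\mu).
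\]
In particular $\Phi_-(\mu)\ge0$.

\smallskip\noindent\textbf{Upper Bound.}
There are $e^{O(t)}$ partitions with $|\lambda|\le3t^2$, and by \eqref{eq:weight} each contributes at most $e^{-t^2\Phi_-(\mu)}$ to $\El_tq^{R_n}$. The others contribute at most
\[
\Pl_t(|\lambda|>3t^2)\le e^{-3t^2}\El_te^{|\lambda|}=e^{(e-4)t^2}\le e^{-t^2}\le e^{-t^2\Phi_-(\mu)}.
\]
Thus $\El_tq^{R_n}\le e^{-t^2\Phi_-(\mu)+O(t)}$.
\end{proof}

\subsection{Convexity of the rate function}\label{sec:convex}

\begin{proposition}\label{prop:convex}
The function $\Phi_-$ is convex.
\end{proposition}

\begin{proof}
Let $\varphi$ be a step shape vanishing on $[L,\infty)$, and fix a point $a\in(0,L)$ at which it does not jump. Follow the staircase graph of $\varphi$ from $(a,\varphi(a))$ to $(L,0)$. This path has length $\varphi(a)+L-a$. The distance travelled on reaching a point $(a',b)$ is $(a'-a)+(\varphi(a)-b)$. On the vertical pieces it equals $\hk_\varphi(a,b)$, and on the horizontal pieces it equals $a'-a+\varphi(a)-\varphi(a')$. Integrate the logarithm of this distance along the path, and then integrate over $a$. With $G(u):=\int_0^u\log v\dd v$, we obtain
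\[
\Ih(\varphi)=\int_0^LG\big(\varphi(a)+L-a\big)\dd a-\iint_{0<a<a'<L}\log\big(a'-a+\varphi(a)-\varphi(a')\big)\dd a\dd a'.
\]
The functions $G$ and $-\log$ are convex, and their arguments are affine in $\varphi$. So $\Ih$ is convex on the convex set of step shapes. Since $[\varphi(a)-\mu]_+$ is convex in the pair $(\varphi,\mu)$, the functional $\cS$ is jointly convex for step shapes $\varphi$ and $\mu\ge0$. Its infimum over $\varphi$ is then convex in $\mu\ge0$, and this infimum is $\Phi_-(\mu)$ by Proposition \ref{prop:laplace}. Extending by $+\infty$ to $\mu<0$ preserves convexity.
\end{proof}

\begin{lemma}\label{lem:zero}
We have $\Phi_-(0)=1-q$, and $\Phi_-(\mu)\ge1-q-2\mu$ for all $\mu\ge0$.
\end{lemma}

\begin{proof}
The first claim follows from Proposition \ref{prop:laplace} and $\El_tq^{R_0}=\El_tq^{|\lambda|}=e^{-(1-q)t^2}$. For the second, cut $\lambda$ into the partition $\alpha$ formed by its first $n$ columns and the partition $\rho$ formed by the rest. Cutting does not lengthen any hook, so $H_\lambda\ge H_\alpha H_\rho$ and
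\[
\Pl_t(\lambda)\,q^{R_n(\lambda)}\le\Pl_t(\alpha)\,\frac{(qt^2)^{|\rho|}}{H_\rho^2}.
\]
The pair $(\alpha,\rho)$ determines $\lambda$. Summing over all pairs with $\alpha_1\le n$, and then using $H_\alpha\ge\alpha'_1!\cdots\alpha'_n!$, we find
\begin{equation}\label{eq:cut}
\El_tq^{R_n}\le e^{qt^2}\,\Pl_t(\lambda_1\le n)\le e^{-(1-q)t^2}\Big(\sum_{k\ge0}\frac{t^{2k}}{k!^2}\Big)^n\le e^{-(1-q)t^2+2nt}.
\end{equation}
Now take $n=\lfloor\mu t\rfloor$ and apply Proposition \ref{prop:laplace}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:lower} and \ref{thm:F}}\label{sec:pflower}

The link between $\Phi_-$ and $\F$ is an identity for a single shape.

\begin{lemma}\label{lem:area}
For $\varphi\in\Y$ and $x\in\R$,
\[
\int_0^\infty[\varphi(a)-a-x]_+\dd a=\min_{\mu\ge0}\Big\{\int_0^\infty[\varphi(a)-\mu]_+\dd a+\frac{(\mu-x)^2}{2}\Big\}.
\]
\end{lemma}

\begin{proof}
For every $\mu$ we have
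\[
[\varphi(a)-a-x]_+\le[\varphi(a)-\mu]_++[\mu-x-a]_+,\qquad\int_0^\infty[\mu-x-a]_+\dd a\le\frac{(\mu-x)^2}2 .
\]
To get equality, take $a_0:=\inf\{a>0:\varphi(a)\le a+x\}$ and $\mu:=a_0+x$. By monotonicity, $\varphi\ge\mu$ on $(0,a_0)$ and $\varphi\le\mu$ on $(a_0,\infty)$; in particular $\mu\ge0$. The quantities $\varphi(a)-\mu$ and $\mu-x-a=a_0-a$ then never have opposite signs, and $\mu-x\ge0$. So both inequalities are equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
In \eqref{eq:Fdef}, substitute $\varphi(a)=\sqrt\kappa\,\phi(a/\sqrt\kappa)$. Then $\varphi$ ranges over all non-zero shapes, and $2\Ih(\varphi)=2\kappa\Ih(\phi)+\kappa\log\kappa$. Hence
\[
\F(x)=\inf_{\varphi\in\Y}\Big\{1+2\Ih(\varphi)+\eta_q\int_0^\infty[\varphi(a)-a-x]_+\dd a\Big\}.
\]
Including the zero shape is harmless, since its value is the limit of those of $\varepsilon\ind_{(0,\varepsilon]}$ as $\varepsilon\downarrow0$. This formula shows that $\F$ is non-increasing. Inserting Lemma \ref{lem:area} and exchanging the two infima gives \eqref{eq:conv}.

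The other claims are standard properties of the Moreau envelope \cite{Mor}. By \eqref{eq:conv}, $\F$ is finite and non-negative. It is convex, as a partial infimum of a jointly convex function. The function $\F(x)-\eta_qx^2/2$ is an infimum of affine functions of $x$, so it is concave. These two facts force the one-sided derivatives of $\F$ to agree, and they give $0\le\F'(y)-\F'(x)\le\eta_q(y-x)$ for $x<y$. Finally, for $x\le-2/\eta_q$ and $\mu\ge0$, Lemma \ref{lem:zero} gives
\[
\Phi_-(\mu)+\frac{\eta_q}2(\mu-x)^2\ge1-q+\frac{\eta_q}{2}x^2-\mu(2+\eta_qx)\ge1-q+\frac{\eta_q}2x^2,
\]
with equality at $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For $\mu<0$ both sides of \eqref{eq:lower} are $+\infty$. For $\mu\ge0$, the limit \eqref{eq:lower} follows from Theorem \ref{thm:compare} and Proposition \ref{prop:laplace}, because $0<(q;q)_\infty\le(q;q)_n\le1$.

The function $\Phi_-$ is non-increasing by \eqref{eq:direct} and convex by Proposition \ref{prop:convex}. Being finite on $[0,\infty)$, it is continuous on $(0,\infty)$. Lemma \ref{lem:zero} gives $1-q-2\mu\le\Phi_-(\mu)\le\Phi_-(0)=1-q$ for $\mu\ge0$, and hence continuity from the right at $0$. For $\mu>2$, Theorem \ref{thm:upper} gives $\Pr(\h\le\mu t)\to1$, so $\Phi_-(\mu)=0$. By continuity $\Phi_-(2)=0$ as well.

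It remains to prove \eqref{eq:deconv}. By \eqref{eq:conv}, the supremum there is at most $\Phi_-(\mu)$. If $\mu\ge0$, choose $s\in\R$ with $\Phi_-(\nu)\ge\Phi_-(\mu)+s(\nu-\mu)$ for all $\nu$. Such an $s$ exists by convexity when $\mu>0$, and $s=-2$ works when $\mu=0$. For $y=\mu+s/\eta_q$, \eqref{eq:conv} gives
\[
\F(y)\ge\inf_{\nu\in\R}\Big\{\Phi_-(\mu)+s(\nu-\mu)+\frac{\eta_q}2(\nu-y)^2\Big\}=\Phi_-(\mu)+\frac{\eta_q}2(\mu-y)^2,
\]
so the supremum equals $\Phi_-(\mu)$. If $\mu<0$, then for $y\le-2/\eta_q$ the expression in braces in \eqref{eq:deconv} is $1-q+\eta_q\mu y-\eta_q\mu^2/2$. It tends to $+\infty$ as $y\to-\infty$.
\end{proof}

\begin{remark}
The function $\Phi_-$ is in fact strictly decreasing on $[0,2]$. For $0\le\mu<2$, the lower-tail bound at $q=0$ \cite{Sep} gives $c_\mu>0$ such that $\Pl_t(\lambda_1\le\mu t)\le e^{-c_\mu t^2}$ for large $t$. The first inequality in \eqref{eq:cut} then yields $\Phi_-(\mu)\ge c_\mu-q$, which is positive for small $q$. By \eqref{eq:direct}, $\Phi_-(\mu)$ is a concave non-negative function of $\eta_q\in(0,\infty)$, so it is positive for every $q$. Convexity in $\mu$ and $\Phi_-(2)=0$ now give the claim.
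\end{remark}

\end{document}
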